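# A short proof of the Danz–Giannelli theorem on vertices of simple hook modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and let $n\equiv p\pmod{p^2}$. Danz and Giannelli proved that the simple $\mathfrak S_n$-module $D^{(n-p+1,1^{p-1})}$ in characteristic $p$ has the Sylow $p$-subgroups as its vertices. We give a one-page proof. Two determinant identities show that the Brauer quotient of the module at the Sylow subgroup itself is non-zero. The same argument shows that the Specht module $S^{(kp-p,1^p)}$ has Sylow vertices for every $k\ge2$.

## 1. Introduction

Throughout, $F$ is an arbitrary field of odd characteristic $p$. We give a new proof of the following result.

**Theorem 1** (Danz–Giannelli [DG, Theorem 1.1]). *Let $n\equiv p\pmod{p^2}$ and $n>p$. The vertices of the simple $F\mathfrak S_n$-module $D=D^{(n-p+1,1^{p-1})}$ are precisely the Sylow $p$-subgroups of $\mathfrak S_n$.*

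The condition $n>p$ loses nothing: for $n=p$ the partition is $(1^p)$, which is not $p$-regular and labels no simple module.

### Previous work

The vertices of $D^{(n-r,1^r)}$, for $0\le r\le p-1$, were determined by

- Wildon [W] when $p\nmid n$;
- Müller and Zimmermann [MZ] when $p\mid n$ and $r<p-1$ (they also treated characteristic $2$);
- Danz [D] when $p\mid n$, $r=p-1$ and $n\not\equiv p\pmod{p^2}$.

Theorem 1 is the remaining case, and it completes the classification stated in [DG, Theorem 1.2].

The only earlier proof of Theorem 1 that I know is the one in [DG]. It has three parts.

1. By results of Wildon and Danz, a vertex of $D$ contains a conjugate of a Sylow $p$-subgroup of $\mathfrak S_{n-2p}$.
2. A calculation of several pages in an explicit basis shows that $D$ has non-zero Brauer quotient at a certain elementary abelian subgroup [DG, §4].
3. An analysis of iterated wreath products shows that a $p$-subgroup containing conjugates of both these groups is a Sylow subgroup [DG, §3].

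### What is new

We prove directly that the Brauer quotient of $D$ at a Sylow $p$-subgroup is non-zero. This implies Theorem 1 and makes parts 1 and 3 unnecessary. The calculation in part 2 is replaced by identities (2) and (3) below, which need no basis of $D$. We use no earlier result on vertices of symmetric group modules, and no wreath products.

The method also gives the following result, which plays no part in the proof of Theorem 1.

**Theorem 2.** *For every $k\ge2$, the vertices of the Specht module $S^{(kp-p,1^p)}$ over $F$ are the Sylow $p$-subgroups of $\mathfrak S_{kp}$.*

For $k\not\equiv1\pmod p$ this is clear from the dimension. Giannelli, Lim and Wildon [GLW, Theorem 1.2] proved it when $k\equiv1\pmod p$ and $k\not\equiv1\pmod{p^2}$. To my knowledge the case $k\equiv1\pmod{p^2}$ is new.

### Ideas taken from elsewhere

The use of Broué's Brauer construction follows [DG]. The vector $e$, the linear form $\varphi$ (there, the coefficient of $e$ in a basis) and the division into two cases all appear in their treatment of the elementary abelian subgroup. Identities (2) and (3) are the cycle and cocycle conditions on a simplex. For the simplicial view of hook modules, which draws on work of Hamernik, see [GLW, §5].

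## 2. Two standard facts

### The module

Let $p\mid n$ and $n>p$, and write $\mathfrak S_n=\operatorname{Sym}(\Omega)$ with $|\Omega|=n$. This group acts on the space $F^\Omega$ of functions $\Omega\to F$ by $(gv)(x)=v(g^{-1}x)$. Let $\delta_x$ be the indicator function of $x\in\Omega$. The submodule
$$S=\Big\{v\in F^\Omega:\ \sum_{x\in\Omega}v(x)=0\Big\}$$
contains the constant function $\mathbf 1$. A bar will denote reduction modulo $F\mathbf 1$. As in [DG], we use the classical description
$$D^{(n-p+1,1^{p-1})}\cong{\bigwedge}^{p-1}(S/F\mathbf 1),$$
which goes back to Peel [P]; see also [MZ, §2].

### The vertex criterion

Let $G$ be a finite group and $U$ a finite-dimensional $FG$-module. For subgroups $Q\le P$ of $G$, let $U^Q$ be the space of $Q$-fixed vectors, and put $\operatorname{Tr}_Q^Pu=\sum_{gQ\in P/Q}gu$ for $u\in U^Q$.

The hypothesis of the next lemma says exactly that the Brauer quotient $U^P/\sum_{Q<P}\operatorname{Tr}_Q^P(U^Q)$ is non-zero. We include the usual proof.

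**Lemma** (Broué [B, (1.3)]). *Let $U$ be indecomposable and let $P$ be a Sylow $p$-subgroup of $G$. Suppose that $e\in U^P$ and a linear form $\varphi:U\to F$ satisfy $\varphi(e)\ne0$ and*
$$\varphi(\operatorname{Tr}_Q^Pu)=0\quad\text{for all maximal subgroups } Q<P\text{ and all } u\in U^Q.$$
*Then the vertices of $U$ are the Sylow $p$-subgroups of $G$.*

*Proof.* Let $X$ be a vertex. By Higman's criterion, $\mathrm{id}_U=\operatorname{Tr}_X^G\theta$ for some $\theta\in\operatorname{End}_{FX}(U)$. Applying Mackey's formula and evaluating at $e$ gives
$$e=\sum_{PgX\in P\backslash G/X}\operatorname{Tr}^P_{P\cap gXg^{-1}}\big(g\theta g^{-1}e\big).$$
If $|X|<|P|$, then by transitivity of traces each summand is a trace from a maximal subgroup of $P$. This forces $\varphi(e)=0$, a contradiction. ∎

## 3. Proof of Theorem 1

### Step 1. Two determinant identities

For $u=\bar v_1\wedge\dots\wedge\bar v_{p-1}\in D$, where $v_i\in S$, and for $x_0,\dots,x_{p-1}\in\Omega$, define
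$$u(x_0,\dots,x_{p-1})=\det\begin{pmatrix}1&\cdots&1\\ v_1(x_0)&\cdots&v_1(x_{p-1})\\ \vdots&&\vdots\\ v_{p-1}(x_0)&\cdots&v_{p-1}(x_{p-1})\end{pmatrix}.$$
The determinant is multilinear and alternating in the $v_i$, and is unchanged when a constant is added to any $v_i$. So it is well defined and extends linearly to all $u\in D$.

It is also alternating in the $x_j$. Since $p$ is odd, *rotating the $p$ arguments cyclically does not change its value*. For $g\in\mathfrak S_n$ we have
$$(g^{-1}u)(x_0,\dots,x_{p-1})=u(gx_0,\dots,gx_{p-1}).\tag{1}$$
The two identities we need are
$$\sum_{x\in\Omega}u(x,x_1,\dots,x_{p-1})=0\tag{2}$$
and, for every $y\in\Omega$,
$$u(x_0,\dots,x_{p-1})=\sum_{j=0}^{p-1}u(x_0,\dots,x_{j-1},y,x_{j+1},\dots,x_{p-1}).\tag{3}$$

It suffices to prove them for $u=\bar v_1\wedge\dots\wedge\bar v_{p-1}$. Let $w(x)$ be the column $(1,v_1(x),\dots,v_{p-1}(x))^{\mathsf T}$. Then $\sum_{x}w(x)=0$, because $p\mid n$ and $v_i\in S$. This gives (2). Identity (3) is the first coordinate of Cramer's identity
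$$u(x_0,\dots,x_{p-1})\,w(y)=\sum_{j=0}^{p-1}u(x_0,\dots,x_{j-1},y,x_{j+1},\dots,x_{p-1})\,w(x_j),$$
which holds whether or not the matrix is invertible.

### Step 2. The choice of $P$, $e$ and $\varphi$

Write $\Omega=A\sqcup B$, where $A=\mathbb Z/p\mathbb Z=\{0,1,\dots,p-1\}$. Then $|B|$ is a positive multiple of $p^2$. Let $c$ be the $p$-cycle $i\mapsto i+1$ on $A$, and let $R$ be a Sylow $p$-subgroup of $\operatorname{Sym}(B)$. The $p$-part of $n!/(n-p)!$ is $p$, so
$$P=\langle c\rangle\times R$$
is a Sylow $p$-subgroup of $\mathfrak S_n$.

*Every $R$-orbit on $B$ has more than $p$ points.* Indeed, if an orbit has $m$ points, then $R$ lies in a subgroup of $\operatorname{Sym}(B)$ of index $\binom{|B|}{m}=\frac{|B|}{m}\binom{|B|-1}{m-1}$. This index must be prime to $p$, so $p^2\mid m$.

Fix $b\in B$ and put
$$e=\overline{\delta_1-\delta_0}\wedge\dots\wedge\overline{\delta_{p-1}-\delta_0},\qquad \varphi(u)=u(b,1,2,\dots,p-1).$$
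The matrix defining $\varphi(e)$ is unitriangular, so $\varphi(e)=1$. The factors of $e$ span a $P$-stable subspace, so the line $Fe$ is $P$-stable. As $P$ is a $p$-group, it fixes $e$.

### Step 3. The form $\varphi$ vanishes on traces

Let $Q$ be a maximal subgroup of $P$, so that $Q$ is normal of index $p$. Let $u\in D^Q$, and put
$$f(x)=u(x,1,2,\dots,p-1)\qquad(x\in\Omega).$$
For any $g\in P\setminus Q$ we have $\operatorname{Tr}_Q^Pu=\sum_{i=0}^{p-1}g^{-i}u$. Hence, by (1),
$$\varphi(\operatorname{Tr}_Q^Pu)=\sum_{i=0}^{p-1}u\big(g^i(b),g^i(1),\dots,g^i(p-1)\big).\tag{4}$$

**Case 1: $c\notin Q$.** Take $g=c$ in (4). Rotating the arguments and applying (3) gives
$$\varphi(\operatorname{Tr}_Q^Pu)=\sum_{i=0}^{p-1}u(0,\dots,i-1,b,i+1,\dots,p-1)=u(0,1,\dots,p-1)=f(0).$$
Since $u$ is alternating, $f(1)=\dots=f(p-1)=0$. So (2) gives
$$f(0)=-\sum_{x\in B}f(x).$$
The group $Q\cap R$ fixes $u$ and every point of $A$, so $f$ is constant on its orbits. It has index at most $p$ in $R$, so by Step 2 it fixes no point of $B$. Its orbits on $B$ therefore have lengths divisible by $p$, and the sum is $0$.

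**Case 2: $c\in Q$.** Now we may take $g\in R\setminus Q$, and (4) becomes $\sum_{i=0}^{p-1}f(g^ib)$. This sum has $p$ terms, so it suffices to show that $f$ is constant on $B$.

Let $x,y\in B$. For distinct $i,j\in A$, let $t(i,j)$ be the value of $u$ on the tuple obtained from $(0,1,\dots,p-1)$ by replacing $i$ with $x$ and $j$ with $y$. Since $u$ is alternating, $t(i,j)=-t(j,i)$. Since $c$ fixes $u$, applying $c$ to the entries and then rotating them gives $t(i,j)=t(i+1,j+1)$. Therefore
$$t(0,j)=t(-j,0)=-t(0,-j).$$
Identity (3), applied to the tuple $(x,1,\dots,p-1)$, reads
$$f(x)=f(y)+\sum_{j\in A\setminus\{0\}}t(0,j).$$
As $p$ is odd, the terms of the sum cancel in pairs $\{j,-j\}$. So $f(x)=f(y)$.

In both cases $\varphi(\operatorname{Tr}_Q^Pu)=0$, and Theorem 1 follows from the Lemma. ∎

**Remark.** Step 3 uses only that $R$ is a $p$-subgroup of $\operatorname{Sym}(B)$ whose orbits all have more than $p$ points. So $D$ has non-zero Brauer quotient at $\langle c\rangle\times R$ for every such $R$. This includes all the elementary abelian groups treated in [DG, §4].

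## 4. Proof of Theorem 2

Let $n=kp$. The module $S^{(n-p,1^p)}$ is indecomposable because $p$ is odd [J, Corollary 13.18], and it is isomorphic to $\bigwedge^pS$ (see [MZ, §2] or [GLW, §5]). Its dimension is $\binom{kp-1}{p}\equiv k-1\pmod p$. An indecomposable module of dimension prime to $p$ has Sylow vertices, so we may assume that $k\equiv1\pmod p$. Take $A$, $B$, $b$, $c$, $R$ and $P$ as in Step 2.

A module and its dual have the same vertices, and $S^*\cong F^\Omega/F\mathbf 1$. It therefore suffices to apply the Lemma to
$$U={\bigwedge}^p(F^\Omega/F\mathbf 1)\cong\Big({\bigwedge}^pS\Big)^*.$$
For $u\in U$, define $u(x_0,\dots,x_p)$ as in Step 1, using determinants of size $p+1$. This function is alternating. The analogues of (1) and (3) hold, since their proofs did not use the condition $v_i\in S$. Put
$$e=\bar\delta_0\wedge\dots\wedge\bar\delta_{p-1},\qquad\varphi(u)=u(b,0,1,\dots,p-1).$$
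As before, $e\in U^P$ and $\varphi(e)=1$.

Let $Q$ be a maximal subgroup of $P$, let $u\in U^Q$, and put $f(x)=u(x,0,1,\dots,p-1)$.

If $c\notin Q$, then rotating the last $p$ arguments gives
$$\varphi(\operatorname{Tr}_Q^Pu)=\sum_{i=0}^{p-1}u(b,i,i+1,\dots,i+p-1)=pf(b)=0.$$

If $c\in Q$, let $x,y\in B$. The analogue of (3) gives
$$f(x)=f(y)+\sum_{j=0}^{p-1}u(x,0,\dots,j-1,y,j+1,\dots,p-1).$$
Applying $c$ and rotating the last $p$ arguments shows that the $p$ terms of this sum are equal. Hence $f$ is constant on $B$. Choosing $g\in R\setminus Q$, we obtain
$$\varphi(\operatorname{Tr}_Q^Pu)=\sum_{i=0}^{p-1}f(g^ib)=0.$$

The Lemma now gives Theorem 2. ∎

## References

[B] M. Broué, *On Scott modules and $p$-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. **93** (1985), 401–408.

[D] S. Danz, *On vertices of exterior powers of the natural simple module for the symmetric group in odd characteristic*, Arch. Math. **89** (2007), 485–496.

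[DG] S. Danz and E. Giannelli, *Vertices of simple modules of symmetric groups labelled by hook partitions*, arXiv:1407.1845 (2014).

[GLW] E. Giannelli, K. J. Lim and M. Wildon, *Sylow subgroups of symmetric and alternating groups and the vertex of $S^{(kp-p,1^p)}$ in characteristic $p$*, arXiv:1411.3502 (2014).

[J] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Mathematics 682, Springer, 1978.

[MZ] J. Müller and R. Zimmermann, *Green vertices and sources of simple modules of the symmetric group labelled by hook partitions*, Arch. Math. **89** (2007), 97–108.

[P] M. H. Peel, *Hook representations of the symmetric groups*, Glasgow Math. J. **12** (1971), 136–149.

[W] M. Wildon, *Two theorems on the vertices of Specht modules*, Arch. Math. **81** (2003), 505–511.
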